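\documentclass{amsart}

\title[Basins with $4$-Dimensional Boundaries]{An Elementary Construction of Basins of Attraction with $4$-Dimensional Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Peters and Wold that there is a Fatou-Bieberbach domain $\Omega\subset\CC^2$ with $\partial\Omega=\partial\overline\Omega$ whose boundary has positive $4$-dimensional measure near each of its points. The only approximation result we use is Runge's theorem in one variable. We also give a short proof of their theorem that the basin of a sequence of sufficiently high iterates is biholomorphic to $\CC^k$.
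\end{abstract}

\maketitle

\section{Introduction}

A Fatou-Bieberbach domain is a proper subdomain of $\CC^k$ that is biholomorphic to $\CC^k$. The classical examples are basins of attracting fixed points of automorphisms, see \cite{rr}. In $\CC^2$ the boundary of a Fatou-Bieberbach domain can be smooth, by work of Stens\o nes \cite{st}, and it can have any Hausdorff dimension strictly between $3$ and $4$, by work of Wolf \cite{wo}. In 2004 Peters and Wold reached dimension $4$, in the following strong form \cite[Theorem 1]{pw}:

\begin{theorem}\label{main}
There is a Fatou-Bieberbach domain $\Omega\subset\CC^2$ with $\partial\Omega=\partial\overline\Omega$ such that $\partial\Omega$ has positive $4$-dimensional Hausdorff measure in every neighborhood of each of its points.
\end{theorem}

Their proof starts from a planar domain whose boundary has positive area, and places more and more small product sets built from it in the complement of a non-autonomous basin. These sets are moved by a modified version of the Forstneri\v c--Rosay approximation theorem \cite{fr}, so their union has to be kept polynomially convex at every step. A theorem of Wold \cite{wd} then identifies the basin with $\CC^2$. Bera \cite{be} later adapted this method to more general basins.

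Our proof needs neither Anders\'en--Lempert theory, nor polynomial convexity in several variables, nor a set with a large boundary to start from. We compose H\'enon maps
$$
f_n(z,w)=(p_n(z)+a_nw,\;a_nz),
$$
where $a_n$ is so small that on a large set the first coordinate simply follows the polynomial $p_n$. We take $p_n$ close to $0$ on a disc around $0$, close to $3$ on a disc around $3$, and close to $6$ on most of the rest. This gives two basins. At each step we send one more point to each basin, while almost all of the volume that has not been captured stays free. In the limit the free set is the common boundary of the two basins, and both assertions about $\partial\Omega$ follow at once.

Several ideas here come from earlier work. Producing boundary points by pulling nearby points into a non-autonomous basin is the strategy of \cite{pw}, and Wold \cite[Theorem 1]{wd} used it, together with \cite{fr}, to give several basins a common boundary. H\'enon maps with small Jacobian were used to construct basins in \cite{fs,fo}, and Stens\o nes \cite{st} and Globevnik \cite{gl} controlled the boundaries of Fatou-Bieberbach domains by means of shears. In one variable, Eremenko and Lyubich \cite{el} used approximation to obtain Julia sets of positive area. See also \cite{fhlt} for basins obtained by approximating locally constant functions, and \cite{pa} for non-autonomous Julia sets of locally positive area.

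To see that our basin is biholomorphic to $\CC^2$ we prove a simple convergence lemma. The same lemma leads to a short proof of the other principal result of Peters and Wold \cite[Theorem 3]{pw}:

\begin{theorem}\label{repeat}
Let $f_1,f_2,\ldots$ be automorphisms of $\CC^k$ with a common attracting fixed point. If the integers $n_1,n_2,\ldots$ are large enough, then the basin of attraction of the sequence $f_1^{n_1},f_2^{n_2},\ldots$ is biholomorphic to $\CC^k$.
\end{theorem}

The second section fixes the notation and explains the terms used in Theorem \ref{repeat}. The third section contains the convergence lemma, and in the fourth we prove Theorem \ref{main}. The last section, which is not needed for Theorem \ref{main}, contains the proof of Theorem \ref{repeat}.

\section{Preliminaries}

We always assume that $k\ge2$. We write $\|x\|$ for the Euclidean norm, $B(r)$ for the open ball of radius $r$ about the origin, and $\B=B(1)$. Lebesgue measure on $\CC^2$ is denoted by $\vol$. It is a constant multiple of the $4$-dimensional Hausdorff measure.

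As in \cite{pw}, compositions are written as products, and for a sequence of maps $f_1,f_2,\ldots$ we put $f(n)=f_n\cdots f_1$ and $f(0)=\id$. A fixed point of an automorphism is attracting if all eigenvalues of the derivative there have modulus less than $1$.

Theorem \ref{repeat} is meant in the sense of \cite{pw}. Let the fixed point be $0$, and choose any radii $r_j>0$ such that $\overline{B(r_j)}$ lies in the basin of $f_j$. With $F_j=f_j^{n_j}$, the basin of the sequence is
$$
\bigcup_{j\ge0}F(j)^{-1}(B(r_{j+1})).
$$
``Large enough'' means that each $n_j$ exceeds a bound depending on the maps, the radii and $n_1,\ldots,n_{j-1}$.

\section{Unions Biholomorphic to $\CC^k$}

The following lemma is a version of the push-out principle of Dixon and Esterle \cite{de}.

\begin{lemma}\label{limit}
Let $U_1\subset U_2\subset\cdots$ be open subsets of $\CC^k$, and let $H_1,H_2,\ldots$ be automorphisms of $\CC^k$ such that for all $n$
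$$
H_n(U_n)\supset B(n),\qquad \|H_{n+1}-H_n\|\le 2^{-n-1}\ \text{ on } U_n.
$$
Then $\Omega=\bigcup U_n$ is biholomorphic to $\CC^k$.
\end{lemma}

\begin{proof}
The maps $H_n$ converge to a holomorphic map $H\colon\Omega\to\CC^k$ with $\|H-H_n\|\le2^{-n}$ on $U_n$. On $B(n)$ we can therefore write $HH_n^{-1}=\id+e_n$ with $\|e_n\|\le2^{-n}$. Let $n\ge3$. The Cauchy estimates give $\|e_n'\|\le 2^{-n}$ on $\overline{B(n-1)}$, so $e_n$ is a contraction on this ball.

If $y\in B(n-2)$, then the contraction $u\mapsto y-e_n(u)$ maps $\overline{B(n-1)}$ into itself, and its fixed point $u$ satisfies $H(H_n^{-1}(u))=y$. Hence $H$ is surjective.

Suppose that $H(x)=H(x')$. For large $n$ the points $H_n(x)$ and $H_n(x')$ lie in $B(n-1)$, where $\id+e_n$ is injective. They have the same image under $\id+e_n$, so $x=x'$. Thus $H$ is a holomorphic bijection, and hence biholomorphic.
\end{proof}

\section{Boundaries of Positive Measure}

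For $c\in\{0,3\}$ let $D_c=\{z\in\CC\mid |z-c|\le1\}$, and let $D=D_0\cup D_3$. We use the classical construction of a sequence of polynomials with a discontinuous limit.

\begin{lemma}\label{runge}
Let $\alpha_0,\alpha_3\in\CC\setminus D$ be distinct. There are polynomials $q_1,q_2,\ldots$ that converge to $c$ uniformly on $D_c\cup\{\alpha_c\}$ for $c=0,3$, and to $6$ at almost every point of $\CC\setminus D$.
\end{lemma}

\begin{proof}
Let $X$ be the union of $D$ and the horizontal lines through $0$, $\alpha_0$ and $\alpha_3$. The open set
$$
G_m=\{|z|>m\}\cup\{\dist(z,X)<1/m\}
$$
is connected. It contains the disjoint closed discs $D_0,D_3$ and the points $\alpha_0,\alpha_3$, and it stays connected when they are removed, since a path can go around them. So the compact set $(\CC\setminus G_m)\cup D\cup\{\alpha_0,\alpha_3\}$ has connected complement. By Runge's theorem there is a polynomial $q_m$ that is within $1/m$ of $c$ on $D_c\cup\{\alpha_c\}$ for $c=0,3$, and within $1/m$ of $6$ on $\CC\setminus G_m$. Every point outside $X$ lies in $\CC\setminus G_m$ for all large $m$.
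\end{proof}

We can now prove the main result.

\medskip
\noindent{\bf Theorem \ref{main}.} \emph{There is a Fatou-Bieberbach domain $\Omega\subset\CC^2$ with $\partial\Omega=\partial\overline\Omega$ such that $\partial\Omega$ has positive $4$-dimensional Hausdorff measure in every neighborhood of each of its points.}

\begin{proof}
Let $V_1=B(4),V_2,V_3,\ldots$ be open balls that form a base for the topology of $\CC^2$, and put $W_n=V_1\cup\cdots\cup V_n$. We will choose automorphisms
$$
f_n(z,w)=(p_n(z)+a_nw,\;a_nz),\qquad 0<a_n\le\tfrac12 .
$$
Let $z_n\colon\CC^2\to\CC$ be the first component of $f(n)$. As $f(n)$ is a diffeomorphism, $z_n$ is an open map and preimages of null sets under $z_n$ are null sets. The points that are still free at stage $n$ form the open set
$$
E_n=\{x\in\CC^2\mid z_n(x)\notin D\}.
$$
We call an index $j\ge1$ \emph{active} if $V_j\cap E_{j-1}\neq\emptyset$.

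\medskip
\noindent\emph{The choice of the maps.}
Let $n\ge1$, and suppose that $f_1,\ldots,f_{n-1}$ have been chosen. Take $a_n$ so small that $a_n\|f(n-1)\|\le2^{-n}$ on $W_n$. Whatever $p_n$ will be, we then have
\begin{equation}\label{follow}
\|f(n)(x)-(p_n(z_{n-1}(x)),0)\|\le2^{-n}\quad\text{for }x\in W_n.
\end{equation}
Next take distinct points $\alpha_{n,0},\alpha_{n,3}\in\CC\setminus D$. If $n$ is active, take them in the non-empty open set $z_{n-1}(V_n\cap E_{n-1})$. Apply Lemma \ref{runge} to these points, and let $p_n=q_m$ with $m$ so large that
\begin{align}
\label{close}
&|p_n-c|\le2^{-n}a_1\cdots a_n\quad\text{on }D_c\cup\{\alpha_{n,c}\},\ c=0,3,\\
\label{volume}
&\vol(V_j\cap E_n)>\tfrac12\vol(V_j\cap E_{j-1})\quad\text{for all active }j\le n.
\end{align}
Condition \eqref{close} clearly holds for large $m$. To check \eqref{volume}, fix an active $j\le n$, and write $E_n^m$ for the set $E_n$ that results from the choice $p_n=q_m$. For almost every $x\in V_j\cap E_{n-1}$ we have $q_m(z_{n-1}(x))\to6$, and then \eqref{follow} gives $x\in E_n^m$ for all large $m$. By Fatou's lemma,
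$$
\liminf_{m\to\infty}\vol(V_j\cap E_n^m)\ge\vol(V_j\cap E_{n-1})>\tfrac12\vol(V_j\cap E_{j-1}).
$$
The last inequality holds by induction if $j<n$, and because $V_n\cap E_{n-1}$ is non-empty, open and bounded if $j=n$. This completes the construction.

\medskip
\noindent\emph{The boundary.}
Define
$$
\Omega_c=\{x\in\CC^2\mid f(n)(x)\to(c,0)\},\qquad J=\CC^2\setminus(\Omega_0\cup\Omega_3).
$$
If $x\in W_n$ and $z_{n-1}(x)\in D_c\cup\{\alpha_{n,c}\}$, then \eqref{follow} and \eqref{close} give $\|f(n)(x)-(c,0)\|<2^{1-n}$. In particular $z_n(x)\in D_c$, so the same argument applies at every later stage. Hence
\begin{equation}\label{trap}
x\in W_n,\ z_{n-1}(x)\in D_c\cup\{\alpha_{n,c}\}\quad\Longrightarrow\quad z_n(x)\in D_c,\ x\in\Omega_c .
\end{equation}
It follows that $\Omega_c=\bigcup_n\{x\in W_n\mid |z_{n-1}(x)-c|<1\}$. So $\Omega_0$ and $\Omega_3$ are disjoint open sets, and $(c,0)\in\Omega_c$ because $(c,0)\in W_1$.

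Suppose that $V_j$ meets $J$. By \eqref{trap} we have $V_j\cap J\subset E_{j-1}$, so $j$ is active. Then $z_{j-1}$ takes the values $\alpha_{j,0}$ and $\alpha_{j,3}$ on $V_j$, and \eqref{trap} shows that $V_j$ meets both $\Omega_0$ and $\Omega_3$. Again by \eqref{trap}, the sets $V_j\cap E_n$, $n\ge j$, decrease. Their intersection lies in $J$, so \eqref{volume} gives
$$
\vol(V_j\cap J)\ge\tfrac12\vol(V_j\cap E_{j-1})>0.
$$
Thus every neighborhood of a point of $J$ meets $\Omega_0$, meets $\Omega_3$, and meets $J$ in a set of positive measure. Since $\Omega_0$ and $\Omega_3$ are open and disjoint, we get $\partial\Omega_0=J=\partial\Omega_3$. Consequently $\overline{\Omega_0}=\CC^2\setminus\Omega_3$, and so $\partial\overline{\Omega_0}=\partial\Omega_3=\partial\Omega_0$.

\medskip
\noindent\emph{The biholomorphism.}
By \eqref{close} we have $f_n(\B)\subset\B$, so the sets $U_n=f(n)^{-1}(\B)$ increase. Their union contains $\Omega_0$, and by \eqref{trap} it equals $\Omega_0$. As in \cite{rr,wd} we normalize by linear maps. Let $A_n(z,w)=(a_nw,a_nz)$ and $H_n=A(n)^{-1}f(n)$. The map $A(n)$ multiplies norms by $a_1\cdots a_n\le2^{-n}$, so $H_n(U_n)\supset B(2^n)$. On $U_{n-1}$ it follows from \eqref{close} that
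$$
\|H_n-H_{n-1}\|=\frac{\|f(n)-A_nf(n-1)\|}{a_1\cdots a_n}=\frac{|p_n(z_{n-1})|}{a_1\cdots a_n}\le2^{-n}.
$$
By Lemma \ref{limit}, $\Omega=\Omega_0$ is biholomorphic to $\CC^2$. It omits the point $(3,0)$, so it is a Fatou-Bieberbach domain.
\end{proof}

\begin{remark}
Replacing $q_m$ by $q_m-q_m(0)$ in Lemma \ref{runge}, we may assume that $p_n(0)=0$. The Schwarz lemma then gives $\|f_n(x)\|\le\frac34\|x\|$ on $\B$. So, like the example in \cite{pw}, $\Omega$ is the basin of a common attracting fixed point of a sequence of automorphisms.
\end{remark}

\section{Repeating the Maps}

For Theorem \ref{repeat} we quote two facts about finite jets, both of which are also used in \cite{pw}. Let $d\ge2$ be an integer.

\begin{itemize}
\item[(a)] If $f$ is an automorphism of $\CC^k$ with an attracting fixed point at $0$, then there are a polynomial automorphism $g$ with $g(0)=0$ and $g^n\to0$ locally uniformly on $\CC^k$, and a polynomial map $P$ with $P(0)=0$ and $P'(0)=I$, such that $g^{-1}Pf-P=O(\|x\|^d)$. See \cite[Appendix, Lemmas 1 and 3]{rr}.
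\item[(b)] For every polynomial map $P\colon\CC^k\to\CC^k$ with $P'(0)$ invertible there is an automorphism $T$ of $\CC^k$ with $T-P=O(\|x\|^d)$. See \cite{fc,we}.
\end{itemize}

The next lemma is a special case of \cite[Lemma 4]{wd}, where it is derived from the Anders\'en--Lempert theorem. We prove it directly, using the sequence of maps from the appendix of \cite{rr}.

\begin{lemma}\label{stretch}
Let $W$ be the basin of an attracting fixed point of an automorphism $f$ of $\CC^k$. Let $K\subset W$ and $L\subset\CC^k$ be compact, and let $\epsilon>0$. Then there is an automorphism $\theta$ of $\CC^k$ with $\|\theta-\id\|<\epsilon$ on $K$ and $L\subset\theta(W)$.
\end{lemma}

\begin{proof}
After an affine change of coordinates the fixed point is $0$ and $\|f'(0)\|<b<1$. Choose $\gamma>\|f'(0)^{-1}\|$, and an integer $m\ge2$ with $\gamma b^m\le\frac12$. Apply (a) and (b) with $d=m+1$, and put $h=T^{-1}gT$. Then the basin of $h$ is $\CC^k$, and $h^{-1}f-\id=O(\|x\|^{m+1})$. Choose $r<\frac12$ so small that on $B(2r)$ the map $h^{-1}$ is $\gamma$-Lipschitz and
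$$
\|f(x)\|\le b\|x\|,\qquad \|h(x)\|\le b\|x\|,\qquad \|h^{-1}f(x)-x\|\le\|x\|^m.
$$
We claim that the automorphisms $\psi_n=h^{-n}f^n$ satisfy
$$
\|\psi_{n+1}(x)-\psi_n(x)\|\le2^{-n}\|x\|^m\quad\text{for }x\in B(r).
$$
This holds for $n=0$. If it holds for all indices below $n$, then $\|\psi_i(x)\|\le\|x\|+2\|x\|^m\le2\|x\|$ for $i\le n$, so $\psi_{n-1}$ and $\psi_n$ map $B(r)$ into $B(2r)$. Hence
$$
\|\psi_{n+1}(x)-\psi_n(x)\|\le\gamma\|\psi_n(f(x))-\psi_{n-1}(f(x))\|\le\gamma b^m2^{1-n}\|x\|^m,
$$
which proves the claim.

So $\psi_n$ converges uniformly on $B(r)$ to a map into $B(2r)$. Since $\psi_{n+l}=h^{-l}\psi_nf^l$, the sequence converges locally uniformly on the basin of $f$, to a map $\psi$ into the basin of $h$. The same argument with $f$ and $h$ exchanged shows that $\psi_n^{-1}=f^{-n}h^n$ converges locally uniformly on $\CC^k$ to a map $\phi\colon\CC^k\to W$. Passing to the limit in $\psi_n^{-1}\psi_n=\id$ gives $\phi\psi=\id$ on $W$.

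We can therefore fix $l$ such that $\|\psi_l^{-1}\psi_n-\id\|<\epsilon$ on $K$ for all $n\ge l$. As $\phi(\psi_l(L))$ is a compact subset of $W$, we have $\psi_n^{-1}\psi_l(L)\subset W$ for large $n$. For such an $n$ take $\theta=\psi_l^{-1}\psi_n$.
\end{proof}

The rest of the argument follows the idea of Wold's proof that an increasing union of Runge Fatou-Bieberbach domains is biholomorphic to $\CC^k$ \cite[Proposition 3]{wd}.

\medskip
\noindent{\bf Theorem \ref{repeat}.} \emph{Let $f_1,f_2,\ldots$ be automorphisms of $\CC^k$ with a common attracting fixed point. If the integers $n_1,n_2,\ldots$ are large enough, then the basin of attraction of the sequence $f_1^{n_1},f_2^{n_2},\ldots$ is biholomorphic to $\CC^k$.}

\begin{proof}
Put $U_j=F(j)^{-1}(B(r_{j+1}))$ and $H_0=\id$. Suppose that $n_1,\ldots,n_{j-1}$ and the automorphism $H_{j-1}$ have been chosen. Let $W$ be the preimage under $F(j-1)$ of the basin of $f_j$. Then $\overline{U_{j-1}}$ is a compact subset of $W$, and $H_{j-1}(W)$ is the basin of a conjugate of $f_j$. Applying Lemma \ref{stretch} to this basin, we find an automorphism $H_j=\theta H_{j-1}$ with
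$$
\|H_j-H_{j-1}\|\le2^{-j}\ \text{ on }U_{j-1},\qquad \overline{B(j)}\subset H_j(W).
$$
The set $\overline{U_{j-1}}\cup H_j^{-1}(\overline{B(j)})$ is compact in $W$, so for every sufficiently large $n_j$ it is mapped into $B(r_{j+1})$ by $f_j^{n_j}F(j-1)$. This means that $U_{j-1}\subset U_j$ and $B(j)\subset H_j(U_j)$. By Lemma \ref{limit} the basin $\bigcup U_j$ is biholomorphic to $\CC^k$.
\end{proof}

\end{document}
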